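\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}

\begin{document}

\title{\textbf{A short proof of recurrence for weakly vertex-reinforced random walks on $\Z$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Singh's theorem that a vertex-reinforced random walk on $\Z$ is recurrent when its weight sequence is non-decreasing and $o(k^\alpha)$ for some $\alpha<1/2$. The proof rests on a one-step drift computation and an elementary inequality.
\end{abstract}

\bigskip
{\small
\noindent{\bf Keywords.} Vertex-reinforced random walk; recurrence; supermartingale; local time

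\medskip
\noindent{\bf A.M.S. Classification.} 60K35
}

\section{Introduction}

Let $w:\N=\{0,1,\ldots\}\to(0,\infty)$ be non-decreasing. The vertex-reinforced random walk with weight sequence $w$ is the nearest-neighbour process $X=(X_n)_{n\ge0}$ on $\Z$ defined by $X_0=0$ and
$$
\P\{X_{n+1}=X_n\pm1\,|\,\mathcal F_n\}=\frac{w(Z_n(X_n\pm1))}{w(Z_n(X_n-1))+w(Z_n(X_n+1))}.
$$
Here $\mathcal F_n=\sigma(X_0,\ldots,X_n)$, and $Z_n(x)$ counts the visits to $x$ at times $0,\ldots,n$. The model is due to Pemantle \cite{P}. With linear weights, the walk has finite range (Pemantle and Volkov \cite{PV}) and ends up on five sites (Tarr\`es \cite{T}). With weights of order $k^\alpha$, Volkov \cite{V} showed that the range is infinite if $\alpha<1$, and Schapira \cite{Sch} obtained a $0$--$1$ law between recurrence and transience if $\alpha<1/2$. The purpose of this note is to give a short proof of the following result of Singh \cite{Si}.

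\begin{theo}\label{main}
If $w$ is non-decreasing and $w(k)=o(k^\alpha)$ for some $\alpha<1/2$, then almost surely $X$ visits each site of $\Z$ infinitely many times.
\end{theo}

We know of three earlier approaches. Singh builds a martingale recursively along the path, bounds its increments by induction, and concludes with a multiscale inequality for the numbers of edge crossings. Chen and Kozma \cite{CK} treat weights of exact order $k^\alpha$ with a simpler supermartingale, but need both the $0$--$1$ law and a local time estimate from \cite{Sch}. Recently, Qin \cite{Q} proved a stronger theorem, which covers every $\alpha<1$. That proof combines a monotone coupling of walks with different starting points, the ergodicity of spatial shifts, and a separate argument against localization.

The proof below is limited to $\alpha<1/2$, but the only probabilistic theorem it quotes is the convergence of non-negative supermartingales. It is closest to \cite{CK}, from which we take the supermartingale $R$ (which goes back to Davis \cite{D} and to Amir, Benjamini, Gurel-Gurevich and Kozma \cite{ABGK}) and the final step of looking at its jumps at new sites. What we add is a direct bound, uniform in $x$, on the moment of order $1-2\alpha$ of the local time at $x$ of the stopped walk. It comes from truncating $R$ at a site, and it serves to exclude both localization and escape to infinity. The truncation plays a role similar to that of the damping factors in Singh's martingale, without their loss of a power of $x$.

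\section{A supermartingale}

The hypothesis forces $\alpha>0$. Since the law of $X$ depends only on ratios of weights, we may rescale $w$ so that
\begin{equation}\label{norm}
w(k)\le k^\alpha\qquad\text{for all }k\ge1.
\end{equation}
Fix an integer $y\ge1$ and let $\tau\in[1,\infty]$ be the hitting time of $-y$. Write $w_n(z)=w(Z_n(z))$, which is non-decreasing in $n$. For $x\in\Z\cup\{+\infty\}$ and $v\in\Z$, set
$$
R_n^x=\sum_{-y\le z<X_n\wedge x}\frac1{w_n(z)\,w_n(z+1)},
\qquad
D_n(v)=\frac1{w_n(v)\big(w_n(v-1)+w_n(v+1)\big)}.
$$
We abbreviate $R^{+\infty}_n$ to $R_n$. This is the electrical resistance between $-y$ and $X_n$ when each edge $\{z,z+1\}$ has conductance $w_n(z)w_n(z+1)$. Note that $R_0$ is a finite constant. For conductances that do not change in time, the second assertion below is the classical bound of the Green function by a resistance (see \cite[Chapter 2]{LP}).

\begin{prop}\label{super}
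The process $R_{n\wedge\tau}$ converges almost surely to a finite limit. Moreover, for every $x\in\Z$,
$$
G(x):=\sum_{n<\tau}\one_{\{X_n=x\}}D_n(x)\qquad\text{satisfies}\qquad \E[G(x)]\le R_0 .
$$
\end{prop}

\begin{proof}
Let $x\in\Z\cup\{+\infty\}$. Condition on $\mathcal F_n$, with $n<\tau$ and $X_n=v$, and let the walk make one step while the weights are kept equal to $w_n$.
\begin{itemize}
\item A step to the right has probability $w_n(v)w_n(v+1)D_n(v)$. It adds $\frac1{w_n(v)w_n(v+1)}$ to $R^x_n$ if $v<x$, and nothing otherwise.
\item A step to the left has probability $w_n(v-1)w_n(v)D_n(v)$. It removes $\frac1{w_n(v-1)w_n(v)}$ from $R^x_n$ if $v\le x$, and nothing otherwise.
\end{itemize}
The mean change is therefore $-\one_{\{v=x\}}D_n(v)$. Replacing $w_n$ by $w_{n+1}$ afterwards can only lower the sum. Hence
$$
R^x_{n\wedge\tau}+\sum_{k<n\wedge\tau}\one_{\{X_k=x\}}D_k(X_k),\qquad n\ge0,
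$$
is a non-negative supermartingale, started from $R_0^x\le R_0$. The case $x=+\infty$ gives the first assertion. For $x\in\Z$, taking expectations and letting $n\to\infty$ gives the second.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $p=1-2\alpha>0$, and let $L(x)$ be the number of visits to $x$ before time $\tau$. Since $D_n(z)$ is non-increasing in $n$, we have $Z_n(z)D_n(z)\le G(z)$ for all $z$ and all $n<\tau$. Lemma \ref{ineq} below, applied to $b_z=Z_n(z)$, thus gives
$$
L(x)^p=\sup_{n<\tau}Z_n(x)^p\le 3\sum_{z\in\Z}2^{-p|z-x|}\,G(z).
$$
By Proposition \ref{super},
\begin{equation}\label{moment}
\sup_{x\in\Z}\E[L(x)^p]\le 3R_0\sum_{j\in\Z}2^{-p|j|}<\infty .
\end{equation}
So, almost surely, every $L(x)$ is finite and, by Fatou's lemma, $\liminf_{x\to+\infty}L(x)<\infty$.

Almost surely on $\{\tau=\infty\}$, the walk therefore stays above $-y$ and visits each site finitely often, so it reaches every positive integer. When it first steps from $x\ge0$ to $x+1$, say between times $n$ and $n+1$, the terms already in $R_n$ are unchanged and one term is added. By \eqref{norm},
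$$
R_{n+1}-R_n=\frac1{w_n(x)\,w(1)}\ge L(x)^{-\alpha}.
$$
The right-hand side does not tend to $0$ as $x\to+\infty$, so $R_n$ has no finite limit. In view of Proposition \ref{super}, this means that $\P\{\tau=\infty\}=0$.

As $y$ was arbitrary, $X$ is almost surely unbounded below. It is also unbounded above, because $-X$ has the same law as $X$. A nearest-neighbour path that is unbounded in both directions visits each site infinitely many times. \qed

\section{An elementary inequality}

It remains to prove the deterministic lemma used above. We select a site by maximizing a penalized function, a standard device familiar from Ekeland's variational principle \cite{E}.

\begin{lem}\label{ineq}
Let $w$ be non-decreasing and satisfy \eqref{norm} with $0<\alpha<1/2$, and let $p=1-2\alpha$. For every finitely supported family $(b_z)_{z\in\Z}$ of non-negative integers and every $x\in\Z$,
$$
b_x^p\le 3\sum_{z\in\Z}2^{-p|z-x|}\,\frac{b_z}{w(b_z)\big(w(b_{z-1})+w(b_{z+1})\big)} .
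$$
\end{lem}

\begin{proof}
We may assume $b_x\ge1$. Choose $z$ maximizing $2^{-|z-x|}b_z$. Comparing $z$ with $x$ and with $z\pm1$ gives
$$
2^{-|z-x|}b_z\ge b_x\ge1\qquad\text{and}\qquad b_{z\pm1}\le2b_z .
$$
The denominator of the term of index $z$ is then at most $2w(b_z)w(2b_z)\le2^{1+\alpha}b_z^{2\alpha}\le3b_z^{2\alpha}$. This term alone thus contributes at least $(2^{-|z-x|}b_z)^p\ge b_x^p$ to the right-hand side.
\end{proof}

\end{document}
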